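\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Zb{{\mathbb Z}}
\def\Pb{{\mathbb P}}
\def\Eb{{\mathbb E}}
\def\Qb{{\mathbb Q}}
\def\Wb{{\mathbb W}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\ep{\varepsilon}

\begin{document}
\title{Sharp asymptotics for locating the source of a planar random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observer sees the vertices, or the edges, visited by an $n$-step simple random walk on $\Zb^2$ and has to guess its starting point. Goenka, Keevash and Przyby{\l}owski showed that the best success probability tends to zero. We prove that it is asymptotic to $\kappa/\log n$ for a constant $\kappa\in(0,\infty)$, and that the same holds for any fixed number of guesses. We also show that, given any fixed number of returns to the source, a list of bounded size contains the source with probability close to one. The proofs use cut points and Doob's transform.
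\end{abstract}

\section{Introduction}

\subsection{Source localisation in the plane}

Let $(S_t)_{t\ge0}$ be the simple random walk on $\Zb^2$. Its law is $\Pb_x$ when $S_0=x$, and $\Pb=\Pb_0$. The vertex $S_0$ is the \emph{source}. We consider two observations:
\begin{itemize}
\item the range $V_n=\{S_0,\dots,S_n\}$;
\item the trace $T_n$, which is the set of edges traversed up to time $n$.
\end{itemize}
Neither records the order or the number of visits. The letter $O$ stands for $V$ or $T$. An \emph{estimator with $k$ guesses} is a possibly randomised map $\Phi$ sending an observation to a set of at most $k$ vertices. The best success probability is
$$p_k^O(n)=\sup_\Phi\ \inf_{x\in\Zb^2}\Pb_x\big(x\in\Phi(O_n)\big).$$
The trace determines the range, so $p^V_k(n)\le p^T_k(n)$ for $n\ge1$. Our first result gives the order of these quantities.

\begin{thm}\label{order}
There are constants $c,C\in(0,\infty)$ such that for all $n\ge2$ and $k\ge1$,
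$$\frac{c}{\log n}\le p_k^V(n)\le p^T_k(n)\le \frac{C\log^2(2k)}{\log n}.$$
\end{thm}

About earlier work:

The problem was studied by Goenka, Keevash and Przyby{\l}owski \cite{GKP}, who attribute it to R.~I.~Oliveira. They proved that the source can be found with probability bounded away from zero on strongly transient vertex-transitive graphs, such as $\Zb^d$ with $d\ge5$. For recurrent graphs they obtained the following.

\begin{thm*}[Theorem 1.3, \cite{GKP}]
On an infinite, connected, recurrent vertex-transitive graph of finite degree, the success probability of every estimator with one guess, based on the trace, tends to $0$ as $n\to\infty$.
\end{thm*}

This theorem leaves open the rate of decay on $\Zb^2$, and to our knowledge the rate was not known. A uniform guess in $V_n$ succeeds with probability of order $(\log n)/n$ only. Theorem \ref{order} shows that one can do far better. A related question, the recovery of a Brownian endpoint from an occupation measure, was treated in dimension $d\ge3$ by Pemantle, Peres, Pitman and Yor \cite{PPPY}.

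About the two bounds:

The proof in \cite{GKP} couples walks with different sources so that their traces agree. Our upper bound is a quantitative form of that idea. The main work is in the lower bound. The estimator of \cite{GKP} picks an end of a diameter of the trace, and its analysis uses a positive density of cut edges, which the planar walk does not have. We use instead a statistical test which detects that an annulus has been crossed only once. Unlike the estimator of \cite{GKP}, this test uses the embedding in $\Zb^2$.

\subsection{Walks with a given number of returns}

Let $L_n=\#\{1\le t\le n:S_t=S_0\}$. For fixed $j$, the event $\{L_n=j\}$ has probability asymptotic to $\pi/\log n$. On this event the source can be found, although the source is surrounded by the rest of the range.

\begin{thm}\label{cond}
For every $j\ge0$ and $\ep>0$ there are an integer $k$ and estimators $\Phi_n$ with $k$ guesses such that, uniformly in $x$,
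$$\liminf_{n\to\infty}\Pb_x\big(x\in\Phi_n(V_n)\mid L_n=j\big)\ge1-\ep .$$
Moreover, $\liminf_{n\to\infty}(\log n)\,p^V_k(n)$ tends to infinity with $k$.
\end{thm}

\subsection{The sharp constant}

\begin{thm}\label{limit}
For every $k\ge1$ and $O\in\{V,T\}$, the limit
$$\kappa_k^O=\lim_{n\to\infty}(\log n)\,p_k^O(n)$$
exists and belongs to $(0,\infty)$.
\end{thm}

We do not compute $\kappa_k^O$. Theorems \ref{order} and \ref{cond} show that it is unbounded in $k$ and at most $C\log^2(2k)$.

There are two main tools.
\begin{itemize}
\item \emph{A change of measure.} The walk which returns exactly $j$ times to its source has an explicit density with respect to a transient process, built from Doob's transform by the potential kernel (see \cite{CPV} for this transform). The density produces the factor $\pi/\log n$.
\item \emph{Cut points.} The transient process crosses many annuli only once. We find these annuli by a second moment argument, as James and Peres \cite{JP} did for transient walks. A single crossing of width $r$ can have of order $r^{3/4}$ cut points, by Lawler's estimates \cite{L}. We look at cut points where the walk passes from a corner of a unit square to the opposite corner. One passage uses one of the two possible routes, whereas two passages use both with probability $1/2$. Counting such squares distinguishes one crossing from two. This exchange of local patterns is in the spirit of Kesten \cite{K}.
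\end{itemize}

Section \ref{S2} contains the proof of Theorem \ref{order}, including the construction of the test and of the estimator. Theorem \ref{cond} is deduced from this construction in Section \ref{S3}. In Section \ref{S4} we prove Theorem \ref{limit} by comparison with a problem for the infinite path.

\section{Proof of Theorem \ref{order}}\label{S2}

\subsection{Notation and known estimates}

Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants. We write $B(y,r)=\{x\in\Zb^2:|x-y|<r\}$ and $B(r)=B(0,r)$. Paths are nearest neighbour paths. A path \emph{in} a set $V$ is one whose vertices all belong to $V$. A finite path $\gamma$ with $|\gamma|$ steps has \emph{weight} $4^{-|\gamma|}$.

It is enough to consider translation equivariant estimators. Indeed, let $m(G)$ be the sum of the $k$ largest numbers among $\Pb_x(O_n=G)$, $x\in\Zb^2$. Averaging $\Pb_x(x\in\Phi(O_n))$ over $x$ in a growing square gives $p_k^O(n)\le\sum m(G)$, where the sum is over the finitely many translation classes of $G$. This value is attained by the maximum likelihood estimator with ties broken lexicographically. That estimator is equivariant, and we denote it by $\varphi_n$. Thus
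$$p_k^O(n)=\Pb(0\in\varphi_n(O_n)).$$

We use the following standard facts \cite{LL}.
\begin{itemize}
\item The potential kernel $a$ is harmonic off $0$, vanishes at $0$, equals $1$ at the neighbours of $0$, and satisfies $a(x)=\frac2\pi\log|x|+c_0+O(|x|^{-2})$. An excursion from $0$ visits $x\neq0$ with probability $1/(2a(x))$.
\item $\max_x\Pb(S_n=x)\le C/n$.
\item The Green function of $B(R)$ satisfies $G_{B(R)}(x,y)\le C\log(4R/|x-y|)$ for $x\ne y$, and $G_{B(R)}(x,0)\ge c$ for $|x|\le R/2$.
\item For large $r$, $l\ge1$ and $10r\le|x|<10r+1$,
\begin{equation}\label{ruin}
\Pb_x\big(S\text{ leaves }B(10^lr)\text{ before visiting }B(9r)\big)\asymp 1/l .
\end{equation}
\item (Beurling's estimate.) Suppose that a connected set has a point within distance $\beta\ge1$ of $x$ and a point outside $B(x,R)$. Then the walk from $x$ leaves $B(x,R)$ before hitting this set with probability at most $C(\beta/R)^{1/2}$.
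\end{itemize}
We also need Lawler's non-intersection estimates (\cite[Theorem 1.3 and Section 4]{L}; see also \cite[Section 4]{GLPS}). Let $S^1,S^2$ be independent walks, and let $\tau^1,\tau^2$ be their exit times from $B(R)$. Then
\begin{align}
\Pb_{0,0}\big(S^1[0,\tau^1]\cap S^2(0,\tau^2]=\emptyset\big)&\asymp R^{-\xi},\label{L1}\\
\max_{x_1,x_2\in B(s)}\Pb_{x_1,x_2}\big(S^1[0,\tau^1]\cap S^2[0,\tau^2]=\emptyset\big)&\le C(s/R)^{\xi},\qquad 1\le s\le R.\label{L2}
\end{align}
Here $\xi=5/4$, by Lawler, Schramm and Werner \cite{LSW}.

\subsection{Doob's transform}

Let $\hat\Pb$ be the law of the chain which jumps from $x\ne0$ to a neighbour $y$ with probability $a(y)/(4a(x))$, and from $0$ to a uniform neighbour. It never returns to $0$. If $A\ni0$ is finite and $H_A$ is its hitting time, then
\begin{equation}\label{hit}
\hat\Pb_x(H_A<\infty)=\Eb_x[a(S_{H_A})]/a(x),\qquad x\notin A .
\end{equation}
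In particular the chain is transient.

For $j\ge0$, let $\Pb^j$ be the law of the process which starts at $0$, runs as a simple random walk until its $j$-th return to $0$, and then follows $\hat\Pb$. If $\gamma$ is an $n$-step path from $0$ with exactly $j$ returns and $\gamma_n\neq0$, then
\begin{equation}\label{density}
\Pb^j(S[0,n]=\gamma)=4^{-n}a(\gamma_n).
\end{equation}
Set $\Omega_n=\{\sqrt n/\log n\le|S_n|\le\sqrt n\log n\}$.

\begin{lem}\label{transfer}
The following hold as $n\to\infty$, uniformly over events $E$ determined by $S[0,n]$ and independent randomness.
\begin{enumerate}
\item $(\log n)\Pb(E)=(\pi+o(1))\sum_{j\ge0}\Pb^j(E\cap\Omega_n\cap\{L_n=j\})+o(1)$.
\item For fixed $j$, we have $\Pb^j(\Omega_n\cap\{L_n=j\})\to1$ and
$$(\log n)\Pb(E\cap\{L_n=j\})=\pi\Pb^j(E)+o(1).$$
\item For fixed $j$ and $R$, the trace $T_n$ contains all edges of $B(S_n,R)$ with $\Pb^j$-probability tending to $1$.
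\end{enumerate}
\end{lem}

\begin{proof}
The local bound and Chebyshev's inequality give $\Pb(\Omega_n^c)\le C/\log^2n$. On $\Omega_n$ we have $a(S_n)=(1+o(1))(\log n)/\pi$. So the first point follows from \eqref{density}.

Clearly $\Pb^j(L_n=j,S_n\ne0)\to1$. By \eqref{density},
$$\Pb^j(\Omega_n^c,L_n=j,S_n\neq0)\le C(\log n)\Pb(\Omega_n^c)\to0 .$$
Together with the first point, this gives the second.

The transition probabilities of $\hat\Pb$ tend to $1/4$ at infinity. Hence, for fixed $t$, the last $t$ increments before time $n$ are asymptotically independent and uniform. Read backwards from $S_n$, they form a simple random walk. By recurrence it traverses all edges of $B(S_n,R)$ with probability close to $1$ when $t$ is large.
\end{proof}

\subsection{The upper bound}

For $\ell\ge2$, let $f_j(\ell)$ be the probability that $j$ independent excursions from $0$ miss some edge whose ends are within distance $\ell$ of $0$. One excursion traverses a given such edge with probability at least $c/\log\ell$. Therefore
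\begin{equation}\label{fj}
f_j(\ell)\le\min\{1,C\ell^2e^{-cj/\log\ell}\},\qquad \sum_{j\ge0}f_j(\ell)\le C\log^2\ell .
\end{equation}
Let $D_\ell$ be the event that $S[\ell,n]$ traverses every edge whose ends are within distance $\ell$ of $S_\ell$.

\begin{lem}\label{upper}
For $n$ large and $2\le\ell\le\sqrt n$,
$$\Pb(D_\ell^c)\le\frac{C\log^2\ell}{\log n},\qquad 
\Pb\big(0\in\varphi_n(O_n),\,D_\ell\big)\le\frac{Ck\log^2\ell}{\ell\log n}.$$
\end{lem}

\begin{proof}
Apply the first point of Lemma \ref{transfer} to the walk $S_{\ell+\cdot}-S_\ell$, which has $n-\ell$ steps, and use \eqref{fj}. This gives the first bound for all $2\le\ell\le2\sqrt n$.

Let $E\subset D_\ell$ be an event determined by the increments after time $\ell$. On $E$, the observation $O_n$ equals that of $S[\ell,n]$. By equivariance, $\varphi_n(O_n)-S_\ell$ is then a function of these increments, and they are independent of $S_\ell$. Hence
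$$\Pb(0\in\varphi_n(O_n),E)\le k\max_x\Pb(S_\ell=x)\,\Pb(E)\le\frac{Ck}{\ell}\Pb(E).$$
Set $\ell_i=2^i\ell$ and choose $I$ with $\sqrt n\le\ell_I<2\sqrt n$. The event $D_\ell$ is covered by $D_{\ell_I}$ and the events $D_{\ell_i}\setminus D_{\ell_{i+1}}$, $i<I$. Applying the last inequality to each of them, with $\ell_I$ or $\ell_i$ in place of $\ell$, we get
$$\Pb(0\in\varphi_n(O_n),D_\ell)\le\frac{Ck}{\sqrt n}+\sum_{i<I}\frac{Ck\log^2\ell_{i+1}}{\ell_i\log n}\le\frac{Ck\log^2\ell}{\ell\log n}.\qedhere$$
\end{proof}

If $2k\le\sqrt n$, the choice $\ell=2k$ gives the upper bound of Theorem \ref{order}. If $2k>\sqrt n$, or if $n$ is bounded, that bound is trivial.

\subsection{Gates and the test}

For $z\in\Zb^2$, set $u_z=z$, $v_z=z+(1,1)$ and
$$M_z=z+\{(1,0),(0,1)\},\qquad F_z=z+\{(2,0),(1,-1),(-1,1),(0,2)\}.$$
We call the two points of $M_z$ the \emph{middle sites}. Both are adjacent to $u_z$ and $v_z$, and all their other neighbours lie in $F_z$.

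From now on $r$ is a large power of $10$. For $y\in\Zb^2$, let
$$Z(y,r)=(y+4\Zb^2)\cap B\big(y+(5r,0),r/20\big).$$
The squares $z+[-1,2]^2$, $z\in Z(y,r)$, are disjoint. Given $V\subset\Zb^2$, a point $z\in Z(y,r)$ is a \emph{gate} of $V$ at $(y,r)$ if
\begin{itemize}
\item $F_z\cap V=\emptyset$, and
\item every path in $V$ from $B(y,2r)$ to the complement of $B(y,8r)$ meets $M_z$.
\end{itemize}
A gate is \emph{thin} if exactly one of its middle sites belongs to $V$. Let $N$ be the number of gates and $N^*$ the number of thin gates. We say that $V$ \emph{passes the test at $(y,r)$} if
$$N^*>\tfrac34N+r^{1/4}\sqrt N .$$
This forces $N\geq1$. The test depends only on $V\cap(B(y,9r)\setminus B(y,r))$.

When $V$ is the range of a path, a \emph{visit} to the gate $z$ is a time spent in $M_z$. We write $N_1$ for the number of gates visited exactly once. The observer does not see $N_1$.

\begin{lem}\label{switch}
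Suppose that $0$ and $w\neq0$ both lie outside $B(y,8r)\setminus B(y,2r)$. Then, whenever the conditioning is possible,
$$\Pb^j\big(V_n\text{ passes at }(y,r),\ N_1\le N/2\ \big|\ L_n=j,\ S_n=w\big)\le e^{-2\sqrt r}.$$
\end{lem}

\begin{proof}
By \eqref{density}, the conditional law is uniform on the $n$-step paths from $0$ to $w$ with $j$ returns. Suppose that $z\in Z(y,r)$, $F_z\cap V_n=\emptyset$ and $S_t\in M_z$. Then $S_{t-1},S_{t+1}\in\{u_z,v_z\}$. So replacing $S_t$ by the other middle site gives another such path. We call this operation a \emph{switch}.

A switch does not change which sets $F_{z'}$ are visited. It does not change the set of gates either, since the two middle sites have the same neighbours in $V_n$. It also preserves the number of visits to each gate.

Condition on the class of the path modulo switches. Then $N$ and $N_1$ are fixed, and the middle sites used at the different visits are independent and uniform. So the gates are thin independently, and a gate with $i\ge1$ visits is thin with probability $2^{1-i}$. If $N_1\le N/2$, the conditional mean of $N^*$ is at most $N_1+(N-N_1)/2\le 3N/4$. Hoeffding's inequality gives the result.
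\end{proof}

\subsection{A single crossing passes the test}

Fix $x_0$ with $r\le|x_0|<r+1$. A \emph{crossing} is a path from $x_0$ which avoids $B(r/2)$ and is stopped on first leaving $B(10r)$. In this subsection, gates refer to the range of a crossing at $(0,r)$. Probabilities are total weights of sets of crossings, and $N=N^*=0$ if the walk visits $B(r/2)$ before leaving $B(10r)$.

\begin{prop}\label{one}
For $r$ large, the walk from $x_0$ performs a crossing whose range passes the test at $(0,r)$ with probability at least $c$.
\end{prop}

Let $A_z(i)$ be the event that $z$ is a gate with exactly $i$ visits. A crossing visits each of its gates, so $A_z=\bigcup_{i\ge1}A_z(i)$ is the event that $z$ is a gate. We first compare multiple visits with single ones.

\begin{lem}\label{erase}
There is a constant $\rho<2/5$ such that, for distinct $z,w\in Z(0,r)$ and $i\ge1$,
$$\Pb_{x_0}(A_z(i))\le\rho^{i-1}\Pb_{x_0}(A_z(1)),\qquad \Pb_{x_0}(A_z\cap A_w)\le3\,\Pb_{x_0}(A_z(1)\cap A_w(1)).$$
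\end{lem}

\begin{proof}
Take a crossing $\omega\in A_z(i)$, and let $s$ and $t$ be its first and last visits to $M_z$. The vertex $\omega_{t+1}\in\{u_z,v_z\}$ is adjacent to $\omega_s$. So deleting $\omega_{s+1},\dots,\omega_t$ gives a crossing $\omega'$. Its range is contained in that of $\omega$, so every gate of $\omega$ is a gate of $\omega'$. In particular $\omega'\in A_z(1)$.

The path $\omega$ is determined by $\omega'$ and $\omega[s,t]$, and its weight is the product of their weights. The piece $\omega[s,t]$ consists of $i-1$ excursions from $M_z$ to $M_z$ which avoid $F_z$. Each of them leaves and re-enters $M_z$ through the same vertex of $\{u_z,v_z\}$. Otherwise $u_z$ and $v_z$ would be joined in the range outside $M_z$, and so would the two ends of $\omega$.

Let $\rho$ be the probability of such an excursion from a middle site. Then $\rho=h/2$, where $h$ is the probability that the walk from $u_z$ first enters $M_z\cup F_z$ by a step from $u_z$ to $M_z$. By symmetry $h=\frac12+\frac12\theta h$, where $\theta$ is the probability that the walk from $z+(-1,0)$ hits $u_z$ before $M_z\cup F_z$. This walk can reach $z+(-1,1)\in F_z$ in one step. It can also reach it through $z+(-2,0)$ and $z+(-2,1)$. Hence $\theta<3/4$, so $h=1/(2-\theta)<4/5$ and $\rho<2/5$.

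This proves the first bound. For the second, perform the deletion at $z$ and then at $w$, and note that $(1-\rho)^{-2}<3$.
\end{proof}

The next lemma is a version of Lawler's separation lemma in which the two walks may not even be adjacent. This is needed because the observer may see only vertices. Its proof is postponed to Section \ref{sepproof}.

\begin{lem}\label{sep}
There are $c,\delta>0$ such that the following holds for every large power $R$ of $2$. Consider independent walks from $u_0$ and $v_0$, stopped on leaving $B(R)$. With probability at least $cR^{-\xi}$, both avoid $M_0\cup F_0$, their ranges are at distance greater than $1$, and the endpoint of each is at distance at least $\delta R$ from the range of the other.
\end{lem}

\begin{lem}\label{moments}
For $r$ large and distinct $z,w\in Z(0,r)$, with $d=|z-w|$,
$$\Pb_{x_0}(A_z(1))\asymp r^{-\xi},\qquad \Pb_{x_0}(A_z(1)\cap A_w(1))\le Cr^{-\xi}d^{-\xi}\log(r/d).$$
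\end{lem}

\begin{proof}
\emph{Lower bound.} Apply Lemma \ref{sep}, translated by $z$, with $r/4<R\le r/2$. On the event of that lemma, draw two curves which start radially outwards from the two endpoints and stay outside $B(z,R)$. The first ends at $x_0$ and stays in $B(6.5r)\setminus B(0.9r)$. The second ends outside $B(11r)$ and avoids $B(3.5r)$. They can be chosen of length at most $Cr$, each at distance at least $c'r$ from the other curve and from the range of the other walk, where $c'=c'(\delta)>0$.

By the invariance principle, with probability at least $c(\delta)$ both walks follow their curves within distance $\min(c'/4,1/10)\,r$, until the first enters $B(x_0,r/8)$ and the second leaves $B(10r)$. Continue the first walk by any path to $x_0$ inside $B(x_0,r/4)$. These continuations have total weight at least $c$, by the lower bound on the Green function.

Now reverse the first path and join it to the second through a fixed middle site of $z$. We obtain a crossing which avoids $F_z$ and visits $M_z$ once. Its part before this visit lies in $B(7r)$, its part after the visit avoids $B(3r)$, and the two parts are at distance greater than $1$. Hence $z$ is a gate. The construction is injective, so $\Pb_{x_0}(A_z(1))\ge cr^{-\xi}$.

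\emph{One-point upper bound.} On $A_z(1)$, the parts before and after the visit are disjoint, by the definition of a gate. Follow both parts away from the gate until they leave $B(z,r)$. By \eqref{L2}, these pairs of pieces have total weight at most $Cr^{-\xi}$. The remainder of the first part contributes a value of $G_{B(10r)}$ at distance at least $r$, which is at most $C$. The remainder of the second part contributes at most $1$.

\emph{Two-point bound.} Note that $d\le r/10$. By the one-point bound we may assume $d\ge20$, and by symmetry that $z$ is visited before $w$. The two visits cut the crossing into three pairwise disjoint parts $\gamma^1,\gamma^2,\gamma^3$. We bound the weights of five groups of pieces.
\begin{itemize}
\item The pieces of $\gamma^1$ and $\gamma^2$ followed from the gate $z$ until they leave $B(z,d/4)$ contribute at most $Cd^{-\xi}$.
\item The pieces of $\gamma^2$ and $\gamma^3$ followed from the gate $w$ until they leave $B(w,d/4)$ contribute at most $Cd^{-\xi}$.
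\item The rest of $\gamma^2$ joins two points at distance at least $d/4$. It contributes at most $C\log(r/d)$.
\item The next pieces of $\gamma^1$ and $\gamma^3$ start in $B(z,2d)$. Followed until they leave $B(z,r)$, they contribute at most $C(d/r)^\xi$, by \eqref{L2}.
\item The remainders of $\gamma^1$ and $\gamma^3$ contribute at most $C$, as above.
\end{itemize}
The product of these bounds gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Let $X=N^*-\frac34N$. By switching at $z$, a gate with $i$ visits is thin with conditional probability $2^{1-i}$. The numbers $2^{1-i}-\frac34$ are negative for $i\ge2$. So Lemma \ref{erase} gives
\begin{align*}
\Eb_{x_0}X&=\sum_z\sum_{i\ge1}\Pb_{x_0}(A_z(i))\big(2^{1-i}-\tfrac34\big)\\
&\ge\sum_z\Pb_{x_0}(A_z(1))\sum_{i\ge1}\rho^{i-1}\big(2^{1-i}-\tfrac34\big)
=\frac{2-5\rho}{8(1-\rho)(1-\rho/2)}\sum_z\Pb_{x_0}(A_z(1)).
\end{align*}
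Since $\rho<2/5$ and $|Z(0,r)|\asymp r^2$, Lemma \ref{moments} yields $\Eb_{x_0}X\ge cr^{3/4}$. Lemmas \ref{erase} and \ref{moments} also give
$$\Eb_{x_0}X^2\le\Eb_{x_0}N^2\le Cr^{2-\xi}\Big(1+\sum_{1\le d\le r/10}d^{1-\xi}\log(r/d)\Big)\le Cr^{3/2}.$$
By the Paley--Zygmund inequality, $X\ge cr^{3/4}$ with probability at least $c$. By Markov's inequality, $N\le r^{7/8}$ except with probability $Cr^{-1/4}$. When both events hold and $r$ is large, $X>r^{11/16}\ge r^{1/4}\sqrt N$.
\end{proof}

\subsection{The transient process passes at many scales}

Set $r_m=10^m$ and $K_s=2^{4^s}$, so that $K_{s+1}=K_s^4$. We say that $V$ \emph{marks $y$ at level $s$} if it passes the test at $(y,r_m)$ for some $m\in[K_s,K_{2s})$.

\begin{lem}\label{scales}
Fix $j\ge0$ and $y\in\Zb^2$. Then $\Pb^j$-almost surely, $V_\infty$ marks $y$ at all sufficiently large levels.
\end{lem}

\begin{proof}
The first $j$ excursions are bounded and do not affect the test at large scales. So we may work under $\hat\Pb$. In this proof balls are centred at $y$, and $\tau_m$ is the exit time from $B(r_m)$.

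Let $K$ be large. For $K\le m\le K^2$, let $E_m$ be the event that
\begin{itemize}
\item $S[\tau_m,\tau_{m+1}]$ is a crossing whose range passes the test at $(y,r_m)$, and
\item $S[\tau_{m+1},\tau_{K^4}]$ avoids $B(9r_m)$.
\end{itemize}
For a path avoiding $0$, the ratio of its $\hat\Pb$-probability to its weight is the ratio of the values of $a$ at its end and at its start. Also $a(S_{\tau_l})\asymp l$. Hence, by Proposition \ref{one}, the first condition has conditional probability at least $c$ given $S[0,\tau_m]$. By \eqref{ruin}, for $l>m$,
$$\hat\Pb\big(S[\tau_{m+1},\tau_l]\text{ avoids }B(9r_m)\ \big|\ S[0,\tau_{m+1}]\big)\asymp\frac{l}{m(l-m)} .$$
Therefore, conditionally on $S[0,\tau_K]$ and for $K\le m<l\le K^2$,
$$\hat\Pb(E_m)\asymp\frac1m,\qquad \hat\Pb(E_m\cap E_l)\le\frac{Cl}{m(l-m)}\cdot\frac1l=\frac{C}{m(l-m)} .$$
The number of $m$ for which $E_m$ occurs thus has conditional mean at least $c\log K$ and conditional second moment at most $C\log^2K$. So $\bigcup_mE_m$ has conditional probability at least a constant $c_1>0$.

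Denote this union by $U_i$ when $K=K_i$. It is determined by $S[0,\tau_{K_{i+1}}]$. Hence none of $U_s,\dots,U_{2s-1}$ occurs with probability at most $(1-c_1)^s$. By \eqref{hit}, the probability of visiting $B(r_{K_i^2+1})$ after time $\tau_{K_{i+1}}$ is at most $CK_i^{-2}$. Both bounds are summable.

By the Borel--Cantelli lemma, almost surely for all large $s$, there are $i\in[s,2s)$ and $m\in[K_i,K_i^2]$ such that $E_m$ occurs and the walk never visits $B(9r_m)$ after $\tau_{m+1}$. In $B(9r_m)\setminus B(r_m)$, the set $V_\infty$ then coincides with the range of $S[\tau_m,\tau_{m+1}]$. So $V_\infty$ passes the test at $(y,r_m)$.
\end{proof}

\subsection{The estimator}

Set $b_s=10^{K_s}$, and let $s_n$ be the largest $s$ with $b_{4s}\le n$. Then $s_n\to\infty$ and $\log b_{2s_n}=o(\log n)$. Given an integer $s_0$, define the set of candidates
$$\C_n=\{x\in V_n:\ V_n\text{ marks }x\text{ at every level }s\in[s_0,s_n]\}.$$
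It is a translation equivariant function of $V_n$.

\begin{prop}\label{cand}
Fix $j\ge0$ and $\ep>0$. For all sufficiently large $s_0$,
$$\liminf_{n\to\infty}\Pb^j\big(0\in\C_n\subset B(b_{2s_0})\big)\ge1-\ep .$$
\end{prop}

\begin{proof}
\emph{The source is a candidate.} By Lemma \ref{scales}, for large $s_0$, the set $V_\infty$ marks $0$ at all levels $s\ge s_0$ with probability at least $1-\ep/2$. The levels up to $s_n$ involve only $B(b_{2s_n})$. By Lemma \ref{transfer} and \eqref{hit}, the probability of visiting this ball after time $n$ is at most $o(1)+C\log b_{2s_n}/\log n$, which tends to $0$.

\emph{There is no candidate far from both endpoints.} Condition on $L_n=j$ and $S_n=w\neq0$, and put $d(x)=\min(|x|,|x-w|)$. Suppose that $x\in\C_n$ and $d(x)\ge b_{2s_0}$. Let $s$ be the largest level in $[s_0,s_n]$ with $b_{2s}\le d(x)$. Since $d(x)\le n<b_{4s_n+4}$, we have $d(x)<b_{4s+4}$ whether or not $s=s_n$.

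The set $V_n$ passes the test at $(x,r_m)$ for some $m\in[K_s,K_{2s})$, and $10r_m\le d(x)$. So the walk starts outside $B(x,8r_m)$, visits $x$, and ends outside $B(x,8r_m)$. It therefore visits every gate at least twice, and $N_1=0$. By Lemma \ref{switch} and a union bound over $s$, $x$ and $m$, the probability that such an $x$ exists is at most
$$\sum_{s\ge s_0}C\,b_{4s+4}^2\,K_{2s}\,e^{-2\sqrt{b_s}} .$$
Now $\log\log b_{4s+4}=O(4^{4s})$, whereas $\log b_s\ge2^{4^s}$. So the series converges, and its sum is at most $\ep/2$ for large $s_0$.

\emph{There is no candidate near $S_n$.} A candidate in $B(S_n,b_{2s_0})$ is marked at level $s_0$. This requires a gate, and hence an unvisited vertex, in $B(S_n,2b_{2s_0})$. By the third point of Lemma \ref{transfer}, this has probability tending to $0$.
\end{proof}

Fix $s_0$ as in Proposition \ref{cand}, with $j=0$ and $\ep=1/2$. Guess a uniform point of $\C_n$ when this set is not empty. The second point of Lemma \ref{transfer} gives
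$$\liminf_{n\to\infty}\,(\log n)\,p_1^V(n)\ge\frac{\pi}{2|B(b_{2s_0})|}>0 .$$
Since $p_k^V(n)\ge p_1^V(n)>0$ for every $n$, the lower bound of Theorem \ref{order} follows. It remains to prove Lemma \ref{sep}.

\subsection{Proof of Lemma \ref{sep}}\label{sepproof}

Write $R=2^q$. Let $S^1,S^2$ be independent walks from $0$, and let $\tau^i_l$ be the exit time of $S^i$ from $B(2^l)$. Set
$$I_l=\{S^1[0,\tau^1_l]\cap S^2(0,\tau^2_l]=\emptyset\}.$$
For $\beta\ge1$, let $J_l(\beta)$ be the event that, for $i=1$ or $i=2$, the piece $S^i[\tau^i_{l-1},\tau^i_l]$ comes within distance $\beta$ of $S^{3-i}[0,\tau_l^{3-i}]$. We claim that
\begin{equation}\label{near}
\Pb(I_{q+1}\cap J_l(\beta))\le C(\beta/2^l)^{1/2}R^{-\xi},\qquad 2\le l\le q .
\end{equation}
Fix $i$, and condition on $S^i[0,\tau^i_{l-1}]$ and $S^{3-i}[0,\tau^{3-i}_{l+1}]$. These determine $I_{l-1}$, which has probability at most $C2^{-l\xi}$ by \eqref{L1}. Consider the first time in $[\tau^i_{l-1},\tau^i_l]$ at which $S^i$ is within distance $\beta$ of $S^{3-i}[0,\tau_l^{3-i}]$. For $I_{l+1}$ to hold, $S^i$ must then travel a distance at least $2^l-1$ without hitting $S^{3-i}(0,\tau^{3-i}_{l+1}]$. By Beurling's estimate this has probability at most $C(\beta/2^l)^{1/2}$. Finally, by \eqref{L2}, the pieces after the times $\tau^1_{l+1},\tau^2_{l+1}$ are disjoint with conditional probability at most $C(2^l/R)^\xi$. This proves \eqref{near}.

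By \eqref{L1} and \eqref{near}, we can fix $l_0\ge5$ large and $\delta>0$ small so that the event
$$E=I_{q+1}\setminus\Big(J_q(\delta R)\cup\bigcup_{l_0<l\le q}J_l(10)\Big)$$
has probability at least $cR^{-\xi}$ for all large $q$. Stop the walks on leaving $B(R)$. On $E$, the endpoint of each is at distance more than $\delta R$ from the other path. Moreover, if a point of one path is within distance $10$ of a point of the other, then both points lie in $B(2^{l_0}+1)$.

Let $\Lambda=[-2^{l_0+2},2^{l_0+2}]^2$. Let $\eta^i$ be the part of the stopped walk $S^i$ from its last visit to $\Lambda$ onwards, and let $y_i$ be its first vertex. On $E$, the paths $\eta^1$ and $\eta^2$ are at distance more than $10$. The part of $S^i$ before $\eta^i$ goes from $0$ to $y_i$ and avoids $y_{3-i}$. The total weight of such paths is a Green function of the walk killed at $y_{3-i}$, so it is at most a constant $C(l_0)$. Consequently the pairs $(\eta^1,\eta^2)$ which arise on $E$ have total weight at least $cR^{-\xi}$, with a smaller constant $c$.

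Since $|y_1-y_2|>10$, we can choose self-avoiding paths $\alpha^1$ from $u_0$ to $y_1$ and $\alpha^2$ from $v_0$ to $y_2$ inside $\Lambda$, with the following properties. They avoid $M_0\cup F_0$, they are at distance greater than $1$ from each other, and $\alpha^i$ meets the boundary of $\Lambda$ only within distance $1$ of $y_i$. (Leave $u_0$ to the left and $v_0$ to the right, and let the paths turn around the origin as far as needed.)

For large $R$, the two paths obtained by following $\alpha^i$ and then $\eta^i$ have all the properties required in the lemma. The construction is injective and multiplies weights by at least $4^{-|\Lambda\cap\Zb^2|}$. This proves Lemma \ref{sep}, and with it Theorem \ref{order}. \qed

\section{Proof of Theorem \ref{cond}}\label{S3}

Take $s_0$ as in Proposition \ref{cand} and set $k=|B(b_{2s_0})|$. Let $\Phi_n(V_n)=\C_n$ if $|\C_n|\le k$, and $\Phi_n(V_n)=\emptyset$ otherwise. This estimator is equivariant. By the second point of Lemma \ref{transfer},
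$$\Pb\big(0\in\Phi_n(V_n)\mid L_n=j\big)=\Pb^j\big(0\in\Phi_n(V_n)\big)+o(1).$$
Proposition \ref{cand} now gives the first statement.

For the second, fix $J$ and choose $s_0$ which works for all $j\le J$ with $\ep=1/2$. Summing the second point of Lemma \ref{transfer} over $j\le J$, we obtain $\liminf_n(\log n)p_k^V(n)\ge\pi(J+1)/2$ for this $k$, and hence for all larger $k$. \qed

\section{Proof of Theorem \ref{limit}}\label{S4}

Fix $k$ and $O$, and write $p(n)=p_k^O(n)$. By Theorem \ref{order}, it suffices to show that $(\log n)p(n)$ converges.

\subsection{A measure on infinite paths}

Set $\Wb=\sum_{j\ge0}\Pb^j$ and $\Wb^J=\sum_{j\le J}\Pb^j$. Let $\Wb_x$ and $\Wb_x^J$ be their translates starting at $x$. Thus $\Wb_x^J$ is the restriction of $\Wb_x$ to $\{L_\infty\le J\}$. The $\sigma$-finite measure $\Wb$ appears in Najnudel, Roynette and Yor \cite[Chapter 4]{NRY}. We include a proof of its Markov property. The symbol $\oplus$ denotes concatenation.

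\begin{lem}\label{markov}
If $\gamma$ is a finite path from $x$ to $y$ and $E$ is a measurable set of infinite paths from $y$, then $\Wb_x(\gamma\oplus E)=4^{-|\gamma|}\Wb_y(E)$.
\end{lem}

\begin{proof}
Let $A$ be a finite set containing $x$ and $y$, and define
$$h_A(w)=a(w-x)-\Eb_w[a(S_{H_A}-x)].$$
This function does not depend on the choice of $x\in A$. Indeed, the difference between two choices is bounded, harmonic off $A$ and zero on $A$, so it vanishes by recurrence.

Let $\gamma'$ be a finite path from a point of $A$ to a point $w\notin A$. By \eqref{density} and \eqref{hit}, the paths which begin with $\gamma'$ and avoid $A$ afterwards have measure $4^{-|\gamma'|}h_A(w)$ under $\Wb_{\gamma'_0}$. Applying this to a path $\gamma'$ from $y$ and to $\gamma\oplus\gamma'$ proves the identity for sets $E$ of this form. For each $t$, such sets determine both measures on the paths which avoid $A$ from time $t$ on. We conclude by letting $t\to\infty$, since both measures are carried by transient paths.
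\end{proof}

Set
$$\lambda_J=\limsup_{n\to\infty}\Wb^J\big(0\in\varphi_n(O_n)\big).$$

\begin{lem}\label{trunc}
For every $\ep>0$ there is $J$ such that $\limsup_n(\log n)p(n)\le\pi\lambda_J+\ep$.
\end{lem}

\begin{proof}
By Lemma \ref{upper}, we can fix $\ell$ so that $(\log n)\Pb(0\in\varphi_n(O_n),D_\ell)\le\ep/2$ for large $n$. Let $j>\ell$. On $D_\ell^c\cap\{L_n=j\}$, the excursions numbered $\ell+1,\dots,j$ take place between times $\ell$ and $n$. They miss an edge whose ends are within distance $2\ell$ of $0$. So the first point of Lemma \ref{transfer} gives, for $J\ge\ell$,
$$\limsup_{n\to\infty}\,(\log n)\Pb\big(0\in\varphi_n(O_n),D_\ell^c\big)\le\pi\lambda_J+\pi\sum_{j>J}f_{j-\ell}(2\ell).$$
By \eqref{fj}, the last term is at most $\ep/2$ for large $J$.
\end{proof}

\subsection{An estimator for the infinite path}

The next lemma says that the infinite observation is as informative as a long finite one.

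\begin{lem}\label{infinite}
Fix $J$, $\ep>0$ and a finite nonempty set $\Lambda\subset\Zb^2$. There is a measurable map $\psi$ from infinite observations to subsets of $\Lambda$ with at most $k$ points, such that
$$\sum_{x\in\Lambda}\Wb_x^J\big(x\in\psi(O_\infty)\big)\ge|\Lambda|(\lambda_J-\ep).$$
\end{lem}

\begin{proof}
By Lemma \ref{scales}, $V_\infty$ has gates, so $V_\infty\ne\Zb^2$ almost surely. Choose $R$ such that $\Wb^J_x(B(R)\subset V_\infty)\le\ep$ for all $x\in\Lambda$. Let $\Qb$ be the restriction of $\sum_{x\in\Lambda}\Wb_x$ to the event $\{B(R)\not\subset V_\infty\}$. It is a finite measure, by \eqref{fj}. By equivariance of $\varphi_n$,
\begin{equation}\label{Q1}
\limsup_{n\to\infty}\Qb\big(S_0\in\varphi_n(O_n),L_\infty\le J\big)\ge|\Lambda|(\lambda_J-\ep).
\end{equation}

\emph{Step 1: a decreasing filtration.} Consider all gates of $V_\infty$ at $(0,r_m)$, for all large $m$, where we require $\Lambda\subset B(r_m)$. There are infinitely many, by Lemma \ref{scales}. Each of them separates $S_0$ from infinity in $V_\infty$. List them as $z_1,z_2,\dots$ in the order of their last visits $\sigma_1<\sigma_2<\cdots$.

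This order is a function of $V_\infty$: the gate $z$ precedes $z'$ if and only if every path in $V_\infty$ from $M_z$ to infinity meets $M_{z'}$. To see this, note that the walk after the later of the two last visits goes to infinity from one gate and avoids the other. There cannot also be such a path with the roles of the gates exchanged. Otherwise we could follow the walk until it first reaches one of the two gates, and then go to infinity without meeting the other.

Let $\eta^i=(S_{\sigma_i+t})_{t\ge0}$ and $\F_i=\sigma(O_\infty,\eta^i)$. These $\sigma$-fields decrease with $i$. For $x\in\Lambda$, set
$$Y_i(x)=\Qb(S_0=x,\,L_\infty\le J\mid\F_i).$$
By the reverse martingale theorem, $Y_i(x)$ converges almost everywhere and in $L^1(\Qb)$ to a limit $Y(x)$. Write $\operatorname{top}(Y)$ for the largest sum of $Y(x)$ over a subset of $\Lambda$ with at most $k$ points.

\emph{Step 2: $Y$ bounds the success of $\varphi_n$.} Fix $i$, and write $O(\gamma)$ for the observation of a path $\gamma$. The set
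$$\tilde O_n=\big(O_\infty\setminus O(\eta^i)\big)\cup O(\eta^i[0,n])$$
is $\F_i$-measurable, and it equals $O_{\sigma_i+n}$ for all large $n$. By the third point of Lemma \ref{transfer}, $\Qb(O_{\sigma_i+n}\ne O_n)\to0$. So $\varphi_n(O_n)$ agrees with an $\F_i$-measurable set of at most $k$ points, outside an event of measure $o(1)$. The left side of \eqref{Q1} is therefore at most $\int\operatorname{top}(Y_i)\,d\Qb$. Letting $i\to\infty$ gives
\begin{equation}\label{Q2}
\int\operatorname{top}(Y)\,d\Qb\ge|\Lambda|(\lambda_J-\ep).
\end{equation}

\emph{Step 3: $Y$ is a function of $O_\infty$.} By Lemma \ref{markov}, the conditional law of $S[0,\sigma_i]$ given $\F_i$ is proportional to $4^{-|\gamma|}$ on the finite paths $\gamma$ from $\Lambda$ to $\eta^i_0$ with $O(\gamma)\cup O(\eta^i)=O_\infty$. The path $\eta^i$ does not visit $\Lambda$, so $L_\infty$ is determined by $\gamma$. Hence $Y_i(x)$ is a function of $O_\infty$, $\eta^i_0$ and $O(\eta^i)$.

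Suppose that the gate $z_i$ is visited exactly once. Then $\eta^i_0$ is its only middle site in $V_\infty$. Removing this site splits $V_\infty$ into a finite component, visited before $\sigma_i$, and an infinite component, visited after $\sigma_i$. So $\eta_0^i$ and $O(\eta^i)$ can be read from $O_\infty$. Consequently there are functions $\bar Y_i(x)$ of $O_\infty$ alone such that $Y_i(x)=\bar Y_i(x)$ whenever $z_i$ is visited exactly once.

By Lemma \ref{scales}, $V_\infty$ passes the test at $(0,r_m)$ for infinitely many $m$. Let $n\to\infty$ in Lemma \ref{switch} and apply the Borel--Cantelli lemma. We find that, almost everywhere, $N_1>N/2$ at all large scales where the test is passed. At such a scale, a strict majority of the gates $z_i$ satisfy $\bar Y_i(x)=Y_i(x)$. So the median of $\bar Y_i(x)$ over the gates of that scale lies between the smallest and the largest of the corresponding values $Y_i(x)$. These medians therefore converge to $Y(x)$ along the scales where the test is passed. Both the medians and the scales are functions of $O_\infty$, and hence so is $Y(x)$.

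It follows that $Y(x)=\Qb(S_0=x,L_\infty\le J\mid O_\infty)$. Let $\psi(O_\infty)$ be a set which attains $\operatorname{top}(Y)$. Then $\Qb(S_0\in\psi(O_\infty),L_\infty\le J)=\int\operatorname{top}(Y)\,d\Qb$, and \eqref{Q2} gives the lemma.
\end{proof}

\subsection{Return to finite time}

Fix $\ep>0$ and take $J$ from Lemma \ref{trunc}. By Proposition \ref{cand}, we can choose $s_0$ such that, with $b=b_{2s_0}$ and for all large $n$,
$$\Wb^J\big(\C_n=\emptyset\text{ or }\C_n\not\subset B(b)\big)\le\ep .$$
Choose a square $\Lambda$ so large that $|\Lambda\setminus(\Lambda-y)|\le\ep|\Lambda|/(J+1)$ for all $y\in B(b)$. Take $\psi$ from Lemma \ref{infinite}. It has finitely many values and the measures $\Wb_x^J$ are finite. So there is a map $\psi'$ of the same kind which depends only on the part of the observation in a fixed ball, and which satisfies
\begin{equation}\label{local}
\sum_{x\in\Lambda}\Wb_x^J\big(x\in\psi'(O_\infty)\big)\ge|\Lambda|(\lambda_J-2\ep).
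\end{equation}

We define an equivariant estimator $\Phi_n$ as follows. If $\C_n$ is empty, output $\emptyset$. Otherwise, let $y$ be the lexicographically smallest point of $\C_n$, let $U$ be an independent uniform point of $\Lambda$, and set $z=y-U$. Output $z+\psi'(O_n-z)$.

The source $0$ is found if $x\in\psi'(O_n+x)$ for $x=U-y$. Given a path for which $y\in B(b)$, this has probability at least
$$\frac1{|\Lambda|}\sum_{x\in\Lambda}\mathbf 1\{x\in\psi'(O_n+x)\}-\frac{\ep}{J+1}.$$
By transience, $\psi'(O_n+x)=\psi'(O_\infty+x)$ for all large $n$. We integrate with respect to $\Wb^J$, whose total mass is $J+1$, and use \eqref{local}. This gives
$$\liminf_{n\to\infty}\Wb^J\big(0\in\Phi_n(O_n)\big)\ge\lambda_J-4\ep .$$
By the second point of Lemma \ref{transfer} and by Lemma \ref{trunc},
$$\liminf_{n\to\infty}\,(\log n)p(n)\ge\pi(\lambda_J-4\ep)\ge\limsup_{n\to\infty}\,(\log n)p(n)-(4\pi+1)\ep .$$
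Since $\ep$ is arbitrary, Theorem \ref{limit} is proved. \qed

\end{document}
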